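\documentclass[preprint,prb,amsmath,amssymb]{revtex4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the ground state energy asymptotics for a magnetic
Schr\"odinger operator with De\,Gennes boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Kachmar's semi-classical formula
for the ground state energy of a planar magnetic Schr\"odinger operator
with De\,Gennes boundary condition. One argument, applied in the domain and
then in the half-plane, yields the lower and the upper bound for every size
and sign of the boundary term. It uses no eigenfunction of a model
operator, no decay estimate and no approximation of the magnetic potential.
\end{abstract}

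\keywords{Magnetic Laplacian, Robin condition, semi-classical limit}
\maketitle

\section{\label{I}Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded open set with smooth boundary,
thought of as the cross section of a superconducting wire. In the
Ginzburg-Landau theory, the material surrounding the wire enters through a
boundary term due to De\,Gennes~\cite{deGe}. The stability of the normal
state in a strong applied field is then governed, as $h\to0$, by the
quadratic form
\begin{equation}\label{QF}
H^1(\Omega)\ni u\mapsto q(u)=\|(h\nabla-iA)u\|^2_{L^2(\Omega)}
+h^{1+\alpha}\int_{\partial\Omega}\gamma\,|u|^2\,d\sigma .
\end{equation}
Here $A\in C^\infty(\overline\Omega;\mathbb R^2)$ is the magnetic
potential, $\gamma\in C^\infty(\partial\Omega;\mathbb R)$ may change sign,
and $\alpha>0$ sets the size of the boundary term. The ground state energy
is
$$\mu^{(1)}(\alpha,\gamma,h)=\inf\{q(u);\ u\in H^1(\Omega),\
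\|u\|_{L^2(\Omega)}=1\}.$$

The Neumann case $\gamma\equiv0$ was studied, among others, by
Bernoff-Sternberg~\cite{BeSt} and Helffer-Morame~\cite{HeMo}; see the book
of Fournais-Helffer~\cite{FoHe}. Lu-Pan~\cite{LuPa} treated $\alpha=1$ with
a positive constant $\gamma$. The leading term for arbitrary $\alpha$ and
$\gamma$ was found by Kachmar~\cite{Ka}. Finer results have since been
obtained for constant $\gamma$, by Kachmar~\cite{Ka16} when
$\alpha<\frac12$ and $\gamma<0$, and by
Fahs-Le\,Treust-Raymond-V\~u\,Ng\d{o}c~\cite{FLRV}, using a microlocal
reduction, when $h^{\alpha-1/2}\gamma$ is bounded from below. For
$\alpha=\frac12$, Fournais-Le\,Treust-Raymond-Van\,Schaftingen~\cite{FLRS}
considered variable fields and nonlinear problems in any dimension.

The leading term is given by a model in the half-plane
$\Pi=\mathbb R\times\mathbb R_+$. Let $A_0(x)=\frac12(-x_2,x_1)$ and
$$K_h(v)=\|(h\nabla-iA_0)v\|^2_{L^2(\Pi)},\qquad
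T(v)=\int_{\mathbb R}|v(x_1,0)|^2dx_1 .$$
The form domain in $\Pi$ consists of the $v\in L^2(\Pi)$ with
$K_h(v)<\infty$, and $\|\cdot\|$ always denotes an $L^2$ norm. For
$\eta\in\mathbb R$ we set
\begin{equation}\label{Theta}
\Theta(\eta)=\inf_{\|v\|=1}\big(K_1(v)+\eta\,T(v)\big).
\end{equation}
The dilation $x\mapsto h^{1/2}x$ gives, for $a>0$ and $b\in\mathbb R$,
\begin{equation}\label{scaling}
\inf_{\|v\|=1}\big(aK_h(v)+h^{1+\alpha}b\,T(v)\big)
=ha\,\Theta\big(h^{\alpha-1/2}b/a\big).
\end{equation}

We prove the main theorem of Ref.~\onlinecite{Ka} (Theorem~I.1 there) in
the following quantitative form.

\begin{thm}\label{main}
Assume that ${\rm curl}\,A=1$ and let
$\gamma_0=\min_{\partial\Omega}\gamma$. There are constants $C,h_0>0$,
depending only on $\Omega$ and $\gamma$, such that for all $\alpha>0$ and
$h\in\,]0,h_0]$,
\begin{equation}\label{add}
\big|\mu^{(1)}(\alpha,\gamma,h)-h\Theta(h^{\alpha-1/2}\gamma_0)\big|
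\leq Ch^{5/4}\big(1+|\Theta(h^{\alpha-1/2}\gamma_0)|\big).
\end{equation}
Consequently, for each fixed $\alpha>0$,
\begin{equation}\label{mult}
\mu^{(1)}(\alpha,\gamma,h)=h\Theta(h^{\alpha-1/2}\gamma_0)
\big(1+\mathcal O(h^{1/4})\big)\qquad(h\to0),
\end{equation}
except when $\alpha=\frac12$ and $\Theta(\gamma_0)=0$.
\end{thm}

In Ref.~\onlinecite{Ka}, formula (\ref{mult}) is stated with $o(1)$ in
place of $\mathcal O(h^{1/4})$ and without the exception. The exception is
necessary: in that case the formula would say that the energy is exactly
zero for small $h$, and Remark~\ref{exc} gives a counterexample. Estimate
(\ref{add}) has no exception. In particular it gives, for every $\gamma_0$,
the limit $h^{-1}\mu^{(1)}(\frac12,\gamma,h)\to\Theta(\gamma_0)$ stated in
Ref.~\onlinecite{Ka}.

The original proof follows the method of Ref.~\onlinecite{HeMo}. It reduces
the model to a family of operators on the half-line, finds the minimizing
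Fourier parameter, and establishes the regularity of $\Theta$, its behavior
at $\pm\infty$ and Agmon estimates for the eigenfunction. The upper bound
comes from a quasi-mode, or from the Dirichlet problem when
$\alpha<\frac12$ and $\gamma_0>0$. The lower bound needs a separate
argument, in which the potential is linearized in tubular coordinates.

We replace all of this by three observations.
\begin{enumerate}
\item In $\Omega$, and equally in $\Pi$, the infimum is almost reached by a
function supported in one small disk.
\item Such a function can be moved from either set to the other by an
area-preserving map. This changes neither its norm nor the magnetic field,
so the potentials match exactly up to a gauge.
\item The resulting errors are controlled by the concavity of $\Theta$,
which is evident from (\ref{Theta}).
\end{enumerate}
We never need to know where the disk lies, or whether the boundary is
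energetically better than the interior. This is why (\ref{add}) is proved
without distinguishing regimes, and why neither the Landau level nor the
inequality $\Theta<1$ plays a role.

The tools themselves are known. The first observation is Lieb's averaging
argument~\cite{Li}, a continuous form of the IMS formula. Sliding
partitions of unity are used for magnetic Robin lower bounds in
Ref.~\onlinecite{FLRS}. For a problem without magnetic field,
Sun-Zhang~\cite{SuZh} combine a Robin version of Lieb's inequality with a
half-space comparison that is uniform in the Robin parameter. The
field-preserving shear in the second observation is used by
Cornean-Fournais-Frank-Helffer (Ref.~\onlinecite{CFFH}, Section~4) for
Dirichlet trace asymptotics. Two-sided comparison with local model energies
also underlies the works of Bonnaillie-No\"el, Dauge and Popoff~\cite{BDP}
and of Shen~\cite{Sh} on other boundary conditions. Our contribution is to
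combine these tools so that no spectral analysis of the model remains.

Section~\ref{HP} contains what we need to know about $\Theta$, and
Section~\ref{Proof} proves Theorem~\ref{main}. Section~\ref{Concl} and the
Appendix contain complements which are not used in the proof.

\section{\label{HP}The model operator}

We write $\eta_-=\max(-\eta,0)$. The constants in this section are
universal.

\begin{lem}\label{model}
The function $\Theta$ is non-decreasing and concave, $\Theta(0)>0$, and
\begin{equation}\label{size}
-\eta_-^2\leq\Theta(\eta)\leq C-\eta_-^2,\qquad\forall\eta\in\mathbb R.
\end{equation}
Moreover, for $\varepsilon\in[0,1]$,
\begin{equation}\label{stab}
|\zeta-\eta|\leq\varepsilon(1+|\eta|)\quad\Longrightarrow\quad
|\Theta(\zeta)-\Theta(\eta)|\leq C\varepsilon\big(1+|\Theta(\eta)|\big).
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $\|v\|=1$. Since
$\nabla|v|^2=2\,{\rm Re}\big(\bar v\,(\nabla-iA_0)v\big)$, we have
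$$T(v)=-\int_\Pi\partial_2|v|^2dx\leq2K_1(v)^{1/2}.$$
Hence $K_1(v)+\eta T(v)\geq K_1(v)-2\eta_-K_1(v)^{1/2}\geq-\eta_-^2$. For
$\eta\geq-1$, the upper bound in (\ref{size}) follows by testing with a
fixed function in $C_0^\infty(\Pi)$. For $\eta<-1$, take
$v=\sqrt{2|\eta|}\,g(x_1)e^{\eta x_2}$, with $g\in C_0^\infty(\mathbb R)$
fixed, real and normalized. Then
$K_1(v)=\|g'\|^2+\eta^2+\|A_0v\|^2\leq\eta^2+C$ and $\eta T(v)=-2\eta^2$.
This proves (\ref{size}).

As an infimum of non-decreasing affine functions, $\Theta$ is
non-decreasing and concave. Let $F(\tau)=\Theta(\eta+\tau(1+|\eta|))$ for
$|\tau|\leq1$. The argument of $\Theta$ here is at least $-1-2\eta_-$, so
two applications of (\ref{size}) give
$$|F(\tau)|\leq C+(1+2\eta_-)^2\leq C'\big(1+|\Theta(\eta)|\big)=:N.$$
By concavity, $(F(\tau)-F(0))/\tau$ lies between its values at $\tau=1$ and
$\tau=-1$. Thus $|F(\tau)-F(0)|\leq2N|\tau|$, which is (\ref{stab}).

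Finally, if $\mathcal A$ is smooth with ${\rm curl}\,\mathcal A=1$ on an
open set and $u\in H^1$, then
\begin{equation}\label{nokernel}
h\nabla u=i\mathcal Au\quad\Longrightarrow\quad u=0,
\end{equation}
because $0={\rm curl}(\mathcal Au)
=u+\mathcal A_2\partial_1u-\mathcal A_1\partial_2u=u$. On a unit square
$S$, the infimum $c$ of $\|(\nabla-iA_0)u\|^2_{L^2(S)}$ over normalized
$u\in H^1(S)$ is attained, by compactness. So $c>0$ by (\ref{nokernel}). By
gauge invariance, $c$ is the same for all translates of $S$. Tiling $\Pi$
with such squares gives $\Theta(0)\geq c$.\hfill$\Box$

\section{\label{Proof}Proof of Theorem~\ref{main}}

We denote by $D(z,\ell)$ the open disk of center $z$ and radius $\ell$. A
disk may cross the boundary of $\Omega$ or $\Pi$, and a function supported
in it need not vanish on that boundary. From now on, constants depend at
most on $\Omega$ and $\gamma$.

\subsection{Reduction to one disk}

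\begin{lem}\label{loc}
Let $(U,\mathcal A)$ be $(\Omega,A)$ or $(\Pi,A_0)$, and let
$$Q(u)=a\|(h\nabla-i\mathcal A)u\|^2_{L^2(U)}
+\int_{\partial U}b\,|u|^2d\sigma,\qquad \lambda=\inf_{\|u\|=1}Q(u),$$
where $0<a\leq2$ is a constant and $b$ is a bounded real function. For
every $\ell>0$ there is a normalized $w$ in the form domain, supported in a
disk of radius $\ell$, such that $Q(w)\leq\lambda+Ch^2\ell^{-2}$. The
constant $C$ is universal.
\end{lem}

\noindent{\bf Proof.} We average as in Ref.~\onlinecite{Li}. Choose a
normalized $u$ with $Q(u)\leq\lambda+h^2\ell^{-2}$. Fix a real
$\chi\in C_0^\infty(D(0,1))$ with $\|\chi\|=1$, and put
$\chi_z(x)=\ell^{-1}\chi((x-z)/\ell)$. For each $x$,
$$\int_{\mathbb R^2}\chi_z^2\,dz=1,\qquad
\int_{\mathbb R^2}\chi_z\nabla\chi_z\,dz=0,\qquad
\int_{\mathbb R^2}|\nabla\chi_z|^2dz=\ell^{-2}\|\nabla\chi\|^2 .$$
Expanding $|\chi_z(h\nabla-i\mathcal A)u+hu\nabla\chi_z|^2$ and integrating
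in $z$, we get
$$\int_{\mathbb R^2}Q(\chi_zu)\,dz
=Q(u)+ah^2\ell^{-2}\|\nabla\chi\|^2=:\Lambda,\qquad
\int_{\mathbb R^2}\|\chi_zu\|^2dz=1.$$
Hence $Q(\chi_zu)\leq\Lambda\|\chi_zu\|^2$ for some $z$ with
$\chi_zu\neq0$. Take $w=\chi_zu/\|\chi_zu\|$.\hfill$\Box$

\subsection{Coordinates near the boundary}

We compare $q$ with the two half-plane forms
\begin{equation}\label{Qpm}
Q_\pm(v)=(1\pm C_0\ell)K_h(v)+h^{1+\alpha}(\gamma_0\pm C_0\ell^2)\,T(v).
\end{equation}

\begin{lem}\label{move}
There are $C_0,\ell_0>0$, with $C_0\ell_0\leq\frac12$, such that the
following holds for all $\ell\in\,]0,\ell_0]$ and $h,\alpha>0$. All
functions are normalized and belong to the form domains.

{\rm(i)} For each $u$ on $\Omega$ supported in a disk of radius $\ell$,
there is $v$ on $\Pi$ with $Q_-(v)\leq q(u)$.

{\rm(ii)} For each $v$ on $\Pi$ supported in a disk of radius $\ell$, there
is $u$ on $\Omega$ with $q(u)\leq Q_+(v)$.
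\end{lem}

\noindent{\bf Proof.} {\it Change of variables.} Let $W\subset\Pi$ be a
disk or a half-disk. Let $\Phi$ be a diffeomorphism from $W$ onto a subset
of $\Omega$, smooth up to the boundary, with $\det D\Phi=1$. The field
$(D\Phi)^T(A\circ\Phi)$ has curl equal to $\det D\Phi=1$. As $W$ is convex,
this field equals $A_0+\nabla\phi$ for a real
$\phi\in C^\infty(\overline W)$. The correspondence
\begin{equation}\label{corr}
v=e^{-i\phi/h}\,u\circ\Phi
\end{equation}
preserves the $L^2$ norm and satisfies
\begin{equation}\label{exact}
(h\nabla-iA_0)v=e^{-i\phi/h}\,(D\Phi)^T\big[(h\nabla-iA)u\big]\circ\Phi .
\end{equation}

{\it The shear.} Let $p\in\partial\Omega$. In suitable positively oriented
orthonormal coordinates centered at $p$, the set $\Omega\cap D(0,r)$ is
given by $x_2>f(x_1)$, where $f(0)=f'(0)=0$ and $|f''|\leq M$. By
compactness, $r$ and $M$ can be taken independent of $p$. We use
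$$\Phi(y_1,y_2)=(y_1,y_2+f(y_1)),\qquad W=\Pi\cap D(0,3\ell).$$
For $\ell_0$ small we have
$D(0,2\ell)\subset\Phi(D(0,3\ell))\subset D(0,r)$. After extension by zero,
(\ref{corr}) therefore assigns a function $v$ on $\Pi$ to each $u$
supported within distance $2\ell$ of $p$. Its inverse assigns a function
$u$ on $\Omega$ to each $v$ supported in $D(0,2\ell)$.

On $W$, the matrices $D\Phi$ and $(D\Phi)^{-1}$ differ from the identity by
at most $3M\ell$ in norm. So (\ref{exact}) gives, for $C_0$ large enough,
$$(1-C_0\ell)K_h(v)\leq\|(h\nabla-iA)u\|^2\leq(1+C_0\ell)K_h(v).$$
The boundary term becomes
$$\int_{\partial\Omega}\gamma|u|^2d\sigma
=\int_{-3\ell}^{3\ell}\gamma_p(s)\,|v(s,0)|^2ds,\qquad
\gamma_p(s)=\gamma(s,f(s))\sqrt{1+f'(s)^2}.$$
The square root is $1+\mathcal O(\ell^2)$. Enlarging $C_0$, we get
$\gamma_p\geq\gamma_0-C_0\ell^2$ for every $p$. If $\gamma(p)=\gamma_0$,
then $s=0$ is a critical point of $\gamma(s,f(s))$, and we also get
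$\gamma_p\leq\gamma_0+C_0\ell^2$. We decrease $\ell_0$ so that
$C_0\ell_0\leq\frac12$. Altogether,
\begin{equation}\label{compare}
Q_-(v)\leq q(u)\ \text{ for every }p,\qquad
q(u)\leq Q_+(v)\ \text{ if }\gamma(p)=\gamma_0 .
\end{equation}

{\it Proof of} (i). If the disk contains a point $p\in\partial\Omega$, it
lies in $D(p,2\ell)$ and (\ref{compare}) applies. Otherwise the disk lies
in $\Omega$. We then use (\ref{corr}) with $W=D((0,\ell),\ell)$ and $\Phi$
a translation. Both boundary terms vanish, and $Q_-(v)\leq K_h(v)=q(u)$.

{\it Proof of} (ii). We first move the disk by magnetic translations
$v\mapsto e^{iA_0(z)\cdot x/h}v(x-z)$. A horizontal translation puts its
center on the axis $x_1=0$. If the center is higher than $\ell$, a vertical
translation lowers it to height $\ell$; the trace is zero before and after.
These operations preserve $\|v\|$, $K_h(v)$ and $T(v)$. Now $v$ is
supported in $D(0,2\ell)$, and we apply (\ref{compare}) at a point $p$
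where $\gamma(p)=\gamma_0$.\hfill$\Box$

\subsection{Upper and lower bounds}

Let $\eta=h^{\alpha-1/2}\gamma_0$. By (\ref{scaling}),
\begin{equation}\label{lpm}
\lambda_\pm:=\inf_{\|v\|=1}Q_\pm(v)=h(1\pm C_0\ell)\,\Theta(\zeta_\pm),
\qquad
\zeta_\pm=\frac{\eta\pm C_0h^{\alpha-1/2}\ell^2}{1\pm C_0\ell}.
\end{equation}

\begin{prop}\label{bounds}
For all $\ell\in\,]0,\ell_0]$ and $h,\alpha>0$,
$$\lambda_--Ch^2\ell^{-2}\leq\mu^{(1)}(\alpha,\gamma,h)
\leq\lambda_++Ch^2\ell^{-2}.$$
\end{prop}

\noindent{\bf Proof.} Lemma~\ref{loc} for $Q_+$, followed by
Lemma~\ref{move}\,(ii), gives normalized $v$ and $u$ with
$$\mu^{(1)}(\alpha,\gamma,h)\leq q(u)\leq Q_+(v)
\leq\lambda_++Ch^2\ell^{-2}.$$
Lemma~\ref{loc} for $q$, followed by Lemma~\ref{move}\,(i), gives
normalized $u$ and $v$ with
$$\lambda_-\leq Q_-(v)\leq q(u)
\leq\mu^{(1)}(\alpha,\gamma,h)+Ch^2\ell^{-2}.$$
\hfill$\Box$\\

\noindent{\bf Proof of Theorem~\ref{main}.} Take $\ell=h^{3/8}$. For
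$h\leq1$, the three numbers $\ell$, $h\ell^{-2}$ and $h^{\alpha-1/2}\ell^2$
are at most $h^{1/4}$. Hence, once $\ell\leq\ell_0$,
$$|\zeta_\pm-\eta|
=\frac{C_0\,|h^{\alpha-1/2}\ell^2-\ell\eta|}{1\pm C_0\ell}
\leq2C_0h^{1/4}(1+|\eta|).$$
If also $2C_0h^{1/4}\leq1$, then (\ref{stab}) and (\ref{lpm}) give
$$|\lambda_\pm-h\Theta(\eta)|\leq Ch^{5/4}\big(1+|\Theta(\eta)|\big).$$
With Proposition~\ref{bounds}, this proves (\ref{add}).

To deduce (\ref{mult}), we check that $|\Theta(\eta)|$ stays away from zero
as $h\to0$. If $\alpha=\frac12$, then $\Theta(\eta)=\Theta(\gamma_0)\neq0$
by assumption. If $\alpha<\frac12$ and $\gamma_0<0$, then
$\Theta(\eta)\to-\infty$ by (\ref{size}). In all other cases $\eta\geq0$ or
$\eta\to0$, so $\liminf\Theta(\eta)\geq\Theta(0)>0$ by
Lemma~\ref{model}.\hfill$\Box$

\section{\label{Concl}Conclusion}

The leading term of the ground state energy follows from the variational
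definition of $\Theta$ alone. The two-term expansions and the localization
of ground states, also obtained in Ref.~\onlinecite{Ka}, are separate
results and are not reproved here. We end with three remarks.

\begin{rem}\label{exc}
{\rm The exception in Theorem~\ref{main} cannot be removed, even with a
remainder $o(1)$. By Lemma~\ref{model}, $\Theta$ vanishes at some
$\gamma_*<0$. Take $\alpha=\frac12$ and $p\in\partial\Omega$. The functions
$\gamma_1\equiv\gamma_*$ and $\gamma_2(x)=\gamma_*+|x-p|^2$ both have
minimum $\gamma_*$, so (\ref{mult}) would force both energies to vanish for
small $h$. Suppose that both vanish for some $h$. Call the two forms $q_1$
and $q_2$, and let $u$ be a ground state of $q_2$. Then
$$0=q_2(u)=q_1(u)+h^{3/2}\int_{\partial\Omega}|x-p|^2|u|^2d\sigma,
\qquad q_1(u)\geq0.$$
So $u$ has zero trace, and $q_2(u)=0$ becomes $(h\nabla-iA)u=0$. This
contradicts (\ref{nokernel}).}
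\end{rem}

\begin{rem}
{\rm If $\alpha\geq\frac16$ or $\gamma_0\neq0$, the choice $\ell=h^{1/3}$
improves $h^{5/4}$ to $h^{4/3}$ in (\ref{add}). Indeed, in both cases
$h^{\alpha-1/2}\ell^2\leq Ch^{1/3}(1+|\eta|)$, and the rest of the proof is
unchanged.}
\end{rem}

\begin{rem}\label{limits}
{\rm We recover the explicit limits listed in Ref.~\onlinecite{Ka}. By
(\ref{add}) and Lemma~\ref{model}, $h^{-1}\mu^{(1)}$ tends to
$\Theta(\gamma_0)$ if $\alpha=\frac12$, and to $\Theta(0)$ if
$\alpha>\frac12$ or $\gamma_0=0$. If $\alpha<\frac12$ and $\gamma_0<0$,
then $h^{-2\alpha}\mu^{(1)}\to-\gamma_0^2$. If $\alpha<\frac12$ and
$\gamma_0>0$, then $h^{-1}\mu^{(1)}\to\Theta(+\infty)$. The Appendix checks
the known facts that $\Theta<1$ and $\Theta(+\infty)=1$.}
\end{rem}

\appendix
\section{The limit of $\Theta$ at $+\infty$}

This appendix serves only Remark~\ref{limits}. After a change of gauge and
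a Fourier transform in $x_1$, $\Theta(\eta)$ is the infimum, over
$\xi\in\mathbb R$ and normalized $f$, of
$$E(f)=\int_0^\infty\big(|f'|^2+(t-\xi)^2|f|^2\big)dt+\eta|f(0)|^2 .$$
We use the classical device of completing the square. For a real Lipschitz
function $g$, integration by parts gives
$$E(f)=\|f'+gf\|^2+\int_0^\infty V|f|^2dt+(\eta+g(0))|f(0)|^2,\qquad
V=(t-\xi)^2-g^2+g'.$$
The choice $g=t-\xi$, $f=e^{-(t-\xi)^2/2}$ and $\xi>\eta$ gives
$E(f)<\|f\|^2$. Hence $\Theta(\eta)<1$.

For $\eta>0$ and any $\xi$, put $\theta=\eta/\sqrt{1+\eta^2}$ and
$g=\max(\theta(t-\xi),-\eta)$. Then $\eta+g(0)\geq0$. Where $g>-\eta$ we
have $V\geq\theta$. Elsewhere $(t-\xi)^2\geq1+\eta^2$, so $V\geq1$ almost
everywhere there. Therefore
$$\frac{\eta}{\sqrt{1+\eta^2}}\leq\Theta(\eta)<1,\qquad\forall\eta>0 .$$

\end{document}
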